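\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\us}{\underline s}
\newcommand{\ucp}{\stackrel{\mathrm{u.c.p.}}{\longrightarrow}}
\newcommand{\stab}{\stackrel{\mathrm{st}}{\longrightarrow}}
\newcommand{\toP}{\stackrel{\mathbb P}{\longrightarrow}}

\title{A short proof of the stable central limit theorem for\\ $U$-statistics of continuous semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the functional stable central limit theorem of Podolskij, Schmidt and Ziegel for $U$-statistics of the increments of a continuous It\^o semimartingale. An elementary inequality, which holds for all kernels at once, reduces the theorem to products of cosines. For a cosine, one application of It\^o's formula produces the martingale that determines the limit. The argument does not use the original assumption that the volatility never vanishes.

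\medskip
\noindent\textit{AMS subject classifications.} Primary 60F05, 60F17; secondary 60G48, 60H05.

\noindent\textit{Key words.} High frequency data, It\^o's formula, semimartingales, stable convergence, $U$-statistics.
\end{abstract}

\section{Introduction}

The asymptotic normality of $U$-statistics of independent observations goes back to Hoeffding \cite{Hoe}. For dependent data one often works with the empirical distribution function instead of Hoeffding's decomposition; see, for example, \cite{BZ,DT}. Podolskij, Schmidt and Ziegel \cite{PSZ} brought this method together with the stable limit theory for semimartingales of \cite{BGJPS,J}, and obtained a central limit theorem for $U$-statistics of high frequency data. Their work was extended to processes with jumps in \cite{PSV}.

The result of \cite{PSZ} concerns a process
\begin{equation}\label{X}
X_t=X_0+\int_0^t a_s\,ds+\int_0^t\sigma_s\,dW_s,
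\end{equation}
where $W$ is a Brownian motion and the volatility $\sigma$ is again a continuous It\^o semimartingale. Write $\Delta_j^nX=X_{j/n}-X_{(j-1)/n}$. For a symmetric kernel $H:\R^d\to\R$, let
\[
U(H)_t^n=\binom nd^{-1}\sum_{1\le i_1<\dots<i_d\le[nt]}
H\bigl(\sqrt n\Delta_{i_1}^nX,\dots,\sqrt n\Delta_{i_d}^nX\bigr)
\]
and
\[
U(H)_t=\int_{\R^d}H\,dF_t^{\otimes d},\qquad F_t=\int_0^t\mathcal N(0,\sigma_s^2)\,ds .
\]
Thus $F_t$ is a mixture of normal laws with total mass $t$. Suppose that $H$ is even in each argument and continuously differentiable, and that $H$ and its gradient grow at most polynomially. Theorem 4.4 of \cite{PSZ} states that, if $\sigma$ does not vanish, then
\[
\sqrt n\bigl(U(H)^n-U(H)\bigr)\stab L .
\]
The convergence is stable and functional in $t$, and $L$ is a conditionally centered Gaussian process.

The proof in \cite{PSZ} starts from a stable limit theorem for the empirical process of the variables $\sqrt n\sigma_{(j-1)/n}\Delta_j^nW$. Three further arguments pass from this process to the kernel $H$ (Proposition 4.3 there), return to the true increments (Section 7.2), and correct the centering (Section 7.3, which relies on \cite{BGJPS}). Each of the three needs its own grid in the space variable and its own truncation of the kernel.

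We approximate the kernel only once, and do so before any fine analysis. For a general kernel it is then enough to know that the standardized errors are \emph{bounded}, which follows from crude moment estimates. That they are \emph{negligible} has to be shown only for $d=1$ and $H(x)=\cos(ux)$, where It\^o's formula treats the increments and the centering in a single identity. Apart from standard stochastic calculus and the Weierstrass theorem, the proof uses only Jacod's limit theorem for continuous martingales, whose discrete version is also used in \cite{PSZ}. No result of \cite{PSZ} is assumed, nor is the known case $d=1$. The condition $\sigma\ne0$ turns out to be unnecessary, as the authors of \cite{PSZ} expected.

The individual tools have precedents. The telescoping identity, the integration by parts and the maximal inequality in Section \ref{secLLN} appear in \cite{PSZ}. Lemma \ref{lembound} is a weighted martingale version of the classical bound for the Wasserstein distance of an empirical measure on the line; see \cite{BGM}. Approximation by sums of product kernels is a familiar device for $U$-statistics; see \cite{Leu} for wavelets and \cite{SHW} for trigonometric functions. Sums of cosines of increments form the realized Laplace transform of Todorov and Tauchen \cite{TT}, and the statement of Proposition \ref{propcos} is known from \cite{BGJPS,TT}. Our proof of it borrows two ideas from the analysis of discretization errors: averaging over sampling intervals \cite{JP,Roo}, and applying It\^o's formula to a solution of the backward equation \cite{TaTu}.

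Section \ref{secprelim} lists the assumptions and notation. Section \ref{secLLN} contains the uniform inequality and an averaging lemma. The central limit theorem is proved in Section \ref{secCLT}, and three routine verifications are given in Section \ref{secproofs}.

\section{Preliminaries}\label{secprelim}

We fix $T>0$ and work on a filtered probability space $(\Omega,\F,(\F_t)_{t\ge0},\mathbb P)$ satisfying the usual conditions. The process $X$ is given by \eqref{X}, where $a$ is adapted and c\`agl\`ad, and
\begin{equation}\label{sigma}
\sigma_t=\sigma_0+\int_0^t\tilde a_s\,ds+\int_0^t\tilde\sigma_s\,dW_s+\int_0^t\tilde v_s\,dV_s .
\end{equation}
Here $W$ and $V$ are independent $(\F_t)$-Brownian motions, and $\tilde a,\tilde\sigma,\tilde v$ are adapted and c\`adl\`ag. By localization (see Section \ref{secloc}) we may and do assume that, for some constant $K$,
\begin{equation}\label{bounded}
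|a|,\ |\sigma|,\ |\tilde a|,\ |\tilde\sigma|,\ |\tilde v|\le K .
\end{equation}

The letter $C$ denotes constants that do not depend on $n$, and $\ucp$ denotes convergence in probability uniformly on $[0,T]$. We write $\mu(f)=\int f\,d\mu$. Let $N$ be an auxiliary standard normal variable and $B$ an auxiliary Brownian motion. For $z\in\R$ we put
\[
\rho_z(f)=\E[f(zN)],\qquad \gamma_z(f,g)=\operatorname{cov}\bigl(f(zN),g(zN)\bigr),\qquad \Phi_z(x)=\mathbb P(zN\le x).
\]
In particular, $F_t(f)=\int_0^t\rho_{\sigma_s}(f)\,ds$. For $q\ge0$ and $H\in C^1(\R^d)$ we define
\[
w_q(x)=(1+|x|)^q,\qquad
\|H\|_q=\sup_{\mathbf x\in\R^d}\frac{\max\{|H(\mathbf x)|,|\partial_1H(\mathbf x)|,\dots,|\partial_dH(\mathbf x)|\}}{w_q(x_1)\cdots w_q(x_d)} .
\]
The class $C_p^1(\R^d)$ consists of those $H$ for which $\|H\|_q<\infty$ for some $q$.

For $s$ in the sampling interval $I_j=((j-1)/n,j/n]$, set
\[
\us=\frac{j-1}n,\qquad \theta_s^n=n(s-\us),\qquad Y_s^n=\sqrt n(X_s-X_{\us}),\qquad
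\alpha_s^n=\sqrt n\,\sigma_{\us}(W_s-W_{\us}).
\]
Then $Y_{j/n}^n=\sqrt n\Delta_j^nX$ and
$Y_s^n-\alpha_s^n=\sqrt n\int_{\us}^sa_r\,dr+\sqrt n\int_{\us}^s(\sigma_r-\sigma_{\us})\,dW_r$.
Hence \eqref{bounded} and the Burkholder inequality give, for every $p\ge2$ and uniformly in $s$,
\begin{equation}\label{moments}
\E\bigl[|Y_s^n|^p+|\alpha_s^n|^p\bigr]\le C_p,\qquad
\E\bigl[|\sigma_s-\sigma_{\us}|^p+|Y_s^n-\alpha_s^n|^p\bigr]\le C_p\,n^{-p/2}.
\end{equation}

\section{Laws of large numbers}\label{secLLN}

We introduce the empirical measure of the scaled increments and its fluctuation,
\[
F_t^n=\frac1n\sum_{j=1}^{[nt]}\delta_{\sqrt n\Delta_j^nX},\qquad \nu_t^n=\sqrt n\,(F_t^n-F_t).
\]
The first lemma shows that $F^n$ approaches $F$ at rate $n^{-1/2}$, simultaneously for all test functions.

\begin{lemma}\label{lembound}
For each $q\ge0$ there are random variables $R_n$ with $\sup_n\E[R_n]<\infty$ such that
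\[
\sup_{t\le T}|\nu_t^n(f)|\le R_n\|f\|_q\qquad\text{for all }f\in C^1(\R)\text{ with }\|f\|_q<\infty .
\]
\end{lemma}

\begin{proof}
Let $\|f\|_q\le1$. We decompose
\begin{align*}
\nu_t^n(f)={}&\frac1{\sqrt n}\sum_{j=1}^{[nt]}\bigl(f(Y_{j/n}^n)-f(\alpha_{j/n}^n)\bigr)
+\sqrt n\biggl(\int_0^{[nt]/n}\rho_{\sigma_{\us}}(f)\,ds-\int_0^t\rho_{\sigma_s}(f)\,ds\biggr)\\
&+\frac1{\sqrt n}\sum_{j=1}^{[nt]}\bigl(f(\alpha_{j/n}^n)-\rho_{\sigma_{(j-1)/n}}(f)\bigr).
\end{align*}
On $[-K,K]$ the function $z\mapsto\rho_z(f)$ and its derivative $\E[Nf'(zN)]$ are bounded by a constant that does not depend on $f$. By the mean value theorem, the first two terms are therefore bounded in total by
\begin{equation}\label{R1}
\frac1{\sqrt n}\sum_{j=1}^{[nT]}|Y_{j/n}^n-\alpha_{j/n}^n|\bigl(w_q(Y_{j/n}^n)+w_q(\alpha_{j/n}^n)\bigr)
+C\sqrt n\int_0^T|\sigma_s-\sigma_{\us}|\,ds+\frac C{\sqrt n}.
\end{equation}
This variable has bounded expectation, by \eqref{moments} and the Cauchy--Schwarz inequality.

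For the third term we use the identity
\begin{equation}\label{parts}
f(y)-f(y')=-\int_\R f'(x)\bigl(\one_{\{y\le x\}}-\one_{\{y'\le x\}}\bigr)\,dx .
\end{equation}
Take $y=\alpha_{j/n}^n$ and integrate $y'$ against $\mathcal N(0,\sigma_{(j-1)/n}^2)$. The third term becomes
\[
-\int_\R f'(x)\G_n(t,x)\,dx,\qquad\text{where}\quad
\G_n(t,x)=\frac1{\sqrt n}\sum_{j=1}^{[nt]}\bigl(\one_{\{\alpha_{j/n}^n\le x\}}-\Phi_{\sigma_{(j-1)/n}}(x)\bigr).
\]
The summands of $\G_n(t,x)$ are martingale differences, so Doob's inequality yields
\begin{equation}\label{doob}
\E\Bigl[\sup_{t\le T}\G_n(t,x)^2\Bigr]\le4T\sup_{|z|\le K}\Phi_z(x)\bigl(1-\Phi_z(x)\bigr)\le4Te^{-x^2/(2K^2)} .
\end{equation}
Consequently $\int_\R w_q(x)\sup_{t\le T}|\G_n(t,x)|\,dx$ has bounded expectation. We take for $R_n$ the sum of this integral and \eqref{R1}. Neither of them depends on $f$.
\end{proof}

For $H\in C_p^1(\R^d)$, symmetric or not, we define
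\begin{equation}\label{Ln}
L_t^n(H)=\sqrt n\bigl((F_t^n)^{\otimes d}-F_t^{\otimes d}\bigr)(H)
=\sum_{l=1}^d\bigl((F_t^n)^{\otimes(l-1)}\otimes\nu_t^n\otimes F_t^{\otimes(d-l)}\bigr)(H).
\end{equation}
The second equality holds because the sum telescopes. If $H$ is symmetric, a count of the diagonal terms (see Section \ref{secUV}) shows that
\begin{equation}\label{UV}
\sqrt n\bigl(U(H)^n-U(H)\bigr)-L^n(H)\ucp0 .
\end{equation}

\begin{proposition}\label{propbound}
For each $q\ge0$ there is a sequence $(S_n)$, bounded in probability, such that
\[
\sup_{t\le T}|L_t^n(H)|\le S_n\|H\|_q\qquad\text{for all }H\in C^1(\R^d)\text{ with }\|H\|_q<\infty .
\]
\end{proposition}

\begin{proof}
As a function of $x_l$ alone, $H$ has norm at most $\|H\|_q\prod_{i\ne l}w_q(x_i)$. In the $l$th term of \eqref{Ln}, apply Lemma \ref{lembound} to this function and then integrate over the other variables. This gives the inequality with
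\[
S_n=d\,R_n\bigl(F_T^n(w_q)+F_T(w_q)\bigr)^{d-1}.
\]
The sequence is bounded in probability because $R_n$, $F_T^n(w_q)$ and $F_T(w_q)$ have bounded expectations.
\end{proof}

We also need a law of large numbers that averages over the interior of the sampling intervals. The process $\xi_s^n=(\theta_s^n,Y_s^n,\sigma_s)$ is predictable and takes values in $D=[0,1]\times\R\times[-K,K]$.

\begin{lemma}\label{lemavg}
Let $g:D\to\R$ be bounded and Lipschitz, and let $b$ be a bounded adapted process that is c\`adl\`ag or c\`agl\`ad. Then
\[
\int_0^tg(\xi_s^n)\,b_s\,ds\ucp\int_0^t\bar g(\sigma_s)\,b_s\,ds,\qquad\text{where}\quad
\bar g(z)=\int_0^1\E[g(\theta,zB_\theta,z)]\,d\theta .
\]
In particular, the limit is zero if $g$ is odd in its second argument.
\end{lemma}

\begin{proof}
The function $\bar g$ is bounded and Lipschitz. Subtracting $\bar g(z)$ from $g(\theta,y,z)$, we may assume that $\bar g=0$. Replace the integrand by $g(\theta_s^n,\alpha_s^n,\sigma_{\us})\,b_{\us}$. By \eqref{moments}, the supremum over $t\le T$ of the resulting error has expectation at most
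\[
Cn^{-1/2}+C\,\E\int_0^T|b_s-b_{\us}|\,ds .
\]
This tends to zero by dominated convergence, since each path of $b$ has at most countably many discontinuities. The integral of the new integrand over $I_j$ is bounded by $C/n$, and its conditional mean given $\F_{(j-1)/n}$ is $n^{-1}\bar g(\sigma_{(j-1)/n})b_{(j-1)/n}=0$. By Doob's inequality, the maximal partial sum of these integrals is $O(n^{-1/2})$ in $L^2$. The last, incomplete interval contributes at most $C/n$.
\end{proof}

\section{Stable central limit theorem}\label{secCLT}

\subsection{Stable convergence}

Let $Z^n$ be c\`adl\`ag processes on $[0,T]$, and let $Z$ be such a process on an extension $(\Omega',\F',\mathbb P')$ of our probability space. The notation $Z^n\stab Z$ means that
\[
\E[\zeta\,g(Z^n)]\to\E'[\zeta\,g(Z)]
\]
for all bounded $\F$-measurable variables $\zeta$ and all bounded continuous functions $g$ on the Skorokhod space. It suffices to consider bounded Lipschitz functions $g$, and these are Lipschitz for the supremum norm as well. Stable convergence is preserved by continuous maps, and it holds jointly with any sequence that converges in probability; see \cite{AE}. All our limits have continuous paths, so convergence in the Skorokhod topology is equivalent to convergence in the uniform topology.

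We use the following special case of \cite[Theorem 2-1]{J}; see also \cite[Theorem IX.7.3]{JS}.

\begin{theorem}[Jacod]\label{jacod}
For $1\le i\le r$, let $M^{n,i}=\int_0^\cdot\eta_s^{n,i}\,dW_s$, where $\eta^{n,i}$ is bounded and predictable. Let $c$ be a bounded continuous adapted process with values in the nonnegative definite $r\times r$ matrices. Suppose that, for all $t\le T$ and all $i,l$,
\[
[M^{n,i},W]_t\toP0,\qquad [M^{n,i},M^{n,l}]_t\toP\int_0^tc_s^{il}\,ds .
\]
Then $M^n\stab M$, where $M$ is continuous and, conditionally on $\F$, centered Gaussian with $\E'[M_t^iM_{t'}^l\mid\F]=\int_0^{t\wedge t'}c_s^{il}\,ds$.
\end{theorem}

The general theorem also has a condition on the covariation of $M^n$ with bounded martingales orthogonal to $W$. For integrals with respect to $W$ this covariation is identically zero.

\subsection{Central limit theorem}

We begin by constructing the limit. Let $h_0=1$, $h_1(x)=x$, $h_2,\dots$ be the Hermite polynomials, normalized in $L^2(\mathcal N(0,1))$, and put $c_m(z,f)=\E[h_m(N)f(zN)]$. Parseval's identity reads
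\begin{equation}\label{parseval}
\sum_{m\ge1}c_m(z,f)\,c_m(z,g)=\gamma_z(f,g).
\end{equation}
Let $W^1=W$, and let $W^2,W^3,\dots$ be independent Brownian motions on a product extension, independent of $\F$. We define
\[
\G(t,x)=\sum_{m\ge1}\int_0^tc_m\bigl(\sigma_s,\one_{(-\infty,x]}\bigr)\,dW_s^m ,
\]
choosing a jointly measurable version that is continuous in $t$. Write $\overline\Phi_z(x)=\E[N\one_{\{zN\le x\}}]$. Given $\F$, the field $\G$ is Gaussian with mean $\int_0^t\overline\Phi_{\sigma_s}(x)\,dW_s$ and, by \eqref{parseval}, with covariance
\[
\int_0^{t\wedge t'}\bigl(\Phi_{\sigma_s}(x\wedge x')-\Phi_{\sigma_s}(x)\Phi_{\sigma_s}(x')
-\overline\Phi_{\sigma_s}(x)\overline\Phi_{\sigma_s}(x')\bigr)\,ds .
\]
It is thus the field by which the limit is described in \cite{PSZ}.

The process $\G(\cdot,x)$ is a martingale with quadratic variation $\int_0^t\Phi_{\sigma_s}(x)(1-\Phi_{\sigma_s}(x))\,ds$, so it satisfies the bound \eqref{doob} too. Hence $R=\int_\R w_q(x)\sup_{t\le T}|\G(t,x)|\,dx$ is almost surely finite for every $q$. Integrals against $\G$ are understood by parts:
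\[
\G_t(f)=\int_\R f(x)\,\G(t,dx):=-\int_\R f'(x)\G(t,x)\,dx,\qquad f\in C_p^1(\R).
\]
In analogy with \eqref{Ln} we set
\begin{equation}\label{LH}
L_t(H)=\sum_{l=1}^d\bigl(F_t^{\otimes(l-1)}\otimes\G_t\otimes F_t^{\otimes(d-l)}\bigr)(H),\qquad H\in C_p^1(\R^d).
\end{equation}
Since $|\G_t(f)|\le R\|f\|_q$, the proof of Proposition \ref{propbound} gives
\begin{equation}\label{Lbound}
\sup_{t\le T}|L_t(H)|\le S\|H\|_q,\qquad S=d\,R\,F_T(w_q)^{d-1}<\infty .
\end{equation}

Next, take $y=zN$ and $y'=0$ in \eqref{parts}, multiply by $h_m(N)$ and take expectations. For $m\ge1$ we get $c_m(z,f)=-\int f'(x)\,c_m(z,\one_{(-\infty,x]})\,dx$. The stochastic Fubini theorem, which applies because of the Gaussian decay in \eqref{doob}, now shows that $\G_t(f)=\sum_{m\ge1}\int_0^tc_m(\sigma_s,f)\,dW_s^m$. If $f$ is even, then $c_1(z,f)=0$ and the term involving $W$ disappears. Given $\F$, the continuous processes $\G(f)$ with even $f\in C_p^1(\R)$ are therefore jointly centered Gaussian, and
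\begin{equation}\label{cov}
\E'[\G_t(f)\G_{t'}(g)\mid\F]=\int_0^{t\wedge t'}\gamma_{\sigma_s}(f,g)\,ds .
\end{equation}

The next proposition is the only place where a weak limit has to be computed.

\begin{proposition}\label{propcos}
Let $f_i(x)=\cos(u_ix)$ with $u_1,\dots,u_r\in\R$. Then
\[
\bigl(\nu^n(f_1),\dots,\nu^n(f_r)\bigr)\stab\bigl(\G(f_1),\dots,\G(f_r)\bigr).
\]
\end{proposition}

\begin{proof}
(i) For $f(x)=\cos(ux)$ we have $\rho_z(f)=e^{-u^2z^2/2}$. Consider the function
\[
\psi(\theta,y,z)=e^{-(1-\theta)u^2z^2/2}\cos(uy)-(1-\theta)e^{-u^2z^2/2}.
\]
Its partial derivatives, denoted by subscripts, are each bounded on $D$. It is even in $y$, and
\begin{equation}\label{heat}
\psi(0,0,z)=0,\qquad\psi(1,y,z)=f(y),\qquad\psi_\theta+\tfrac12z^2\psi_{yy}=\rho_z(f).
\end{equation}
Over the interval $I_j$ the process $\xi^n$ moves from $(0,0,\sigma_{(j-1)/n})$ to $(1,\sqrt n\Delta_j^nX,\sigma_{j/n})$, with
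\[
d\theta_s^n=n\,ds,\qquad dY_s^n=\sqrt n\,dX_s,\qquad d[Y^n,Y^n]_s=n\sigma_s^2\,ds,\qquad
d[Y^n,\sigma]_s=\sqrt n\,\sigma_s\tilde\sigma_s\,ds .
\]
It\^o's formula and \eqref{heat} thus give
\[
f(\sqrt n\Delta_j^nX)=n\int_{I_j}\rho_{\sigma_s}(f)\,ds
+\sqrt n\int_{I_j}\bigl(\psi_y\,dX_s+\psi_{yz}\,\sigma_s\tilde\sigma_s\,ds\bigr)
+\int_{I_j}\bigl(\psi_z\,d\sigma_s+\tfrac12\psi_{zz}\,d[\sigma,\sigma]_s\bigr),
\]
where all derivatives are evaluated at $\xi_s^n$. We sum over $j$ and divide by $\sqrt n$. When $t$ is a multiple of $1/n$, the result is
\begin{equation}\label{ito}
\nu_t^n(f)=\int_0^t\psi_y\,\sigma_s\,dW_s
+\int_0^t\bigl(\psi_y\,a_s+\psi_{yz}\,\sigma_s\tilde\sigma_s\bigr)\,ds
+\frac1{\sqrt n}\int_0^t\bigl(\psi_z\,d\sigma_s+\tfrac12\psi_{zz}\,d[\sigma,\sigma]_s\bigr).
\end{equation}
Call the first term $M_t^n(f)$. The functions $\psi_y$ and $\psi_{yz}$ are odd in $y$, so the second term tends to zero u.c.p.\ by Lemma \ref{lemavg}. The supremum of the third term is $O(n^{-1/2})$ in $L^2$, by \eqref{bounded} and Doob's inequality. Finally, $|\nu_t^n(f)-\nu_{[nt]/n}^n(f)|\le n^{-1/2}$ for all $t$. Hence
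\begin{equation}\label{mart}
\nu_t^n(f)-M_{[nt]/n}^n(f)\ucp0 .
\end{equation}

(ii) Let $\psi^i$ be the function associated with $f_i$. Two more applications of Lemma \ref{lemavg} yield
\begin{align*}
[M^n(f_i),W]_t&=\int_0^t\psi_y^i(\xi_s^n)\,\sigma_s\,ds\toP0,\\
[M^n(f_i),M^n(f_l)]_t&=\int_0^t(\psi_y^i\psi_y^l)(\xi_s^n)\,\sigma_s^2\,ds
\toP\int_0^t\overline{\psi_y^i\psi_y^l}(\sigma_s)\,\sigma_s^2\,ds .
\end{align*}
To identify the last integrand, fix $z$ and apply It\^o's formula to $\psi^i(\theta,zB_\theta,z)$. By \eqref{heat},
\[
f_i(zB_1)-\rho_z(f_i)=\int_0^1z\,\psi_y^i(\theta,zB_\theta,z)\,dB_\theta ,
\]
and the It\^o isometry gives $z^2\,\overline{\psi_y^i\psi_y^l}(z)=\gamma_z(f_i,f_l)$. Theorem \ref{jacod} and \eqref{cov} now show that $(M^n(f_i))_{i\le r}\stab(\G(f_i))_{i\le r}$. As the limit is continuous, we also have $M_t^n(f_i)-M_{[nt]/n}^n(f_i)\ucp0$. The assertion follows from \eqref{mart}.
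\end{proof}

By a \emph{cosine polynomial} we mean a finite linear combination of products $\cos(u_1x_1)\cdots\cos(u_dx_d)$ with real frequencies. Let $H\in C_p^1(\R^d)$ be even in each argument, and choose $q\ge1$ with $\|H\|_{q-1}<\infty$. In Section \ref{secapprox} we deduce from the Weierstrass theorem that there are cosine polynomials $H_k$ with
\begin{equation}\label{approx}
\varepsilon_k:=\|H-H_k\|_q\to0 .
\end{equation}

We can now prove the main result. It is Theorem 4.4 of \cite{PSZ}, without the assumption that $\sigma$ does not vanish.

\begin{theorem}\label{main}
Let $X$ and $\sigma$ be given by \eqref{X} and \eqref{sigma}. Let $H\in C_p^1(\R^d)$ be symmetric and even in each argument. Then
\[
\sqrt n\bigl(U(H)^n-U(H)\bigr)\stab L
\]
in $\mathbb D([0,T])$ with the uniform topology, where
\[
L_t=d\int_{\R^d}H(x_1,\dots,x_d)\,\G(t,dx_1)\,F_t(dx_2)\cdots F_t(dx_d).
\]
The process $L$ is continuous and, conditionally on $\F$, centered Gaussian.
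\end{theorem}

\begin{proof}
By symmetry the $d$ terms in \eqref{LH} are equal, so $L=L(H)$. In view of \eqref{UV} we have to show that $L^n(H)\stab L(H)$.

(i) Let $Q(\mathbf x)=f_1(x_1)\cdots f_d(x_d)$ be a product of cosines. Then \eqref{Ln} and \eqref{LH} read
\[
L_t^n(Q)=\sum_{l=1}^d\nu_t^n(f_l)\prod_{i<l}F_t^n(f_i)\prod_{i>l}F_t(f_i),\qquad
L_t(Q)=\sum_{l=1}^d\G_t(f_l)\prod_{i\ne l}F_t(f_i).
\]
Lemma \ref{lembound} gives $F^n(f_i)\ucp F(f_i)$. Now take $H_k$ from \eqref{approx} and apply Proposition \ref{propcos} to the finitely many cosines that occur in it. By linearity we obtain $L^n(H_k)\stab L(H_k)$ for every $k$. The formula for $L_t(Q)$ also shows that $L(H_k)$ is continuous and conditionally centered Gaussian.

(ii) Let $\zeta$ be bounded and $\F$-measurable, and let $g$ be bounded and Lipschitz. We apply Proposition \ref{propbound} and \eqref{Lbound} to $H-H_k$. Together with step (i) this gives, for every $k$,
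\[
\limsup_{n\to\infty}\bigl|\E[\zeta\,g(L^n(H))]-\E'[\zeta\,g(L(H))]\bigr|
\le C\sup_n\E[1\wedge\varepsilon_kS_n]+C\,\E'[1\wedge\varepsilon_kS],
\]
where $C$ depends only on $\zeta$ and $g$. The right-hand side tends to zero as $k\to\infty$, because $(S_n)$ is bounded in probability and $S$ is finite. This proves the stable convergence. By \eqref{Lbound}, $L(H)$ is almost surely the uniform limit of the processes $L(H_k)$, so it is continuous and conditionally centered Gaussian as well.
\end{proof}

\begin{remark}
Put $f_t(x)=d\int H(x,\mathbf y)\,F_t^{\otimes(d-1)}(d\mathbf y)$, so that $L_t=\G_t(f_t)$. Then
\[
\E'[L_tL_{t'}\mid\F]=\int_0^{t\wedge t'}\gamma_{\sigma_s}(f_t,f_{t'})\,ds .
\]
Indeed, we may take $H_k$ symmetric by averaging over permutations. The function $f_t^k$ associated with $H_k$ is a finite combination of cosines with $\F$-measurable coefficients, so the formula for $H_k$ follows from \eqref{cov}. It passes to the limit because $\|f_t^k-f_t\|_q\to0$, and because the covariances of convergent Gaussian vectors converge. For $t=t'$ we recover the variance that is estimated in \cite[Section 5]{PSZ}.
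\end{remark}

\begin{remark}
It is pointed out in \cite[Remark 3]{PSZ} that a direct martingale treatment of the multiple sum runs into anticipating weights. Lemma \ref{lembound} is not affected by this, since it holds pathwise for all $f$ at once. For a product kernel the weights are the factors $F_t^n(f_i)$, which stand outside the sum that defines $\nu_t^n(f_l)$.
\end{remark}

\section{Proofs of some technical results}\label{secproofs}

\subsection{Reduction to (\ref{bounded})}\label{secloc}

Let $\tau=\inf\{t\ge0:|\sigma_t|+|\tilde a_t|+|\tilde\sigma_t|+|\tilde v_t|>K\}$. Replace $a$ by $(a\wedge K)\vee(-K)$, multiply $\tilde a_t,\tilde\sigma_t,\tilde v_t$ by $\one_{\{t<\tau\}}$, and multiply $\sigma_0$ by $\one_{\{\tau>0\}}$. The new volatility is $\sigma_{t\wedge\tau}\one_{\{\tau>0\}}$, so the new model satisfies all assumptions of Section \ref{secprelim}, including \eqref{bounded}. On the event $\Omega_K=\{\tau>T,\ \sup_{t\le T}|a_t|\le K\}\in\F$, the processes $X$, $\sigma$ and $\G$ are unchanged on $[0,T]$. Hence so are $U(H)^n$, $U(H)$ and $L$. The original coefficients have locally bounded paths, and therefore $\mathbb P(\Omega_K)\to1$ as $K\to\infty$. Thus Theorem \ref{main} for the modified models implies it for the original one. \qed

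\subsection{Proof of (\ref{UV})}\label{secUV}

Both $U(H)_t^n$ and $(F_t^n)^{\otimes d}(H)$ are weighted sums of the variables $H(\sqrt n\Delta_{i_1}^nX,\dots,\sqrt n\Delta_{i_d}^nX)$ with $1\le i_1,\dots,i_d\le[nt]$. By \eqref{moments} and H\"older's inequality these variables are uniformly bounded in $L^1$. In the second sum every weight is $n^{-d}$. Since $H$ is symmetric, the first sum can be written with weight
\[
\frac1{n(n-1)\cdots(n-d+1)}=n^{-d}+O(n^{-d-1})
\]
on each of the $O(n^d)$ multi-indices with distinct entries, and weight zero on the remaining $O(n^{d-1})$. It follows that $\E[\sup_{t\le T}|U(H)_t^n-(F_t^n)^{\otimes d}(H)|]\le C/n$, which implies \eqref{UV}. \qed

\subsection{Proof of (\ref{approx})}\label{secapprox}

By the Weierstrass theorem in its $C^1$ form, there is a polynomial $P_k$ such that $P_k-H$ and its first partial derivatives are bounded by $1/k$ on $[-k,k]^d$. Averaging over the $2^d$ sign changes of the arguments, we may assume that $P_k$ is even in each argument. Set
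\[
H_k(\mathbf x)=P_k\bigl(k\sin(x_1/k),\dots,k\sin(x_d/k)\bigr).
\]
Even powers of a sine are linear combinations of cosines, so $H_k$ is a cosine polynomial.

The function $k\sin(x/k)$ is bounded in absolute value by $|x|\wedge k$, and its derivative is bounded by $1$. Hence $\|H_k\|_{q-1}\le\|H\|_{q-1}+1$. Moreover, $k\sin(x/k)\to x$ and $\cos(x/k)\to1$ locally uniformly, so $H_k\to H$ and $\nabla H_k\to\nabla H$ uniformly on every cube $[-r,r]^d$. Outside this cube we have $\prod_i(1+|x_i|)\ge1+r$. Therefore
\[
\limsup_{k\to\infty}\|H-H_k\|_q\le\frac{2\|H\|_{q-1}+1}{1+r},
\]
and \eqref{approx} follows on letting $r\to\infty$. \qed

\end{document}
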